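\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\def\co{\colon\thinspace}
\newcommand{\spin}{\mathrm{Spin}^c}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Heegaard Floer homology and rational genus bounds in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni and Wu used correction terms to bound the rational genus of the knots in a given homology class of a rational homology $3$--sphere $Y$. We prove that their bound holds for every folded surface in every homology cobordism starting at $Y$. It follows that Floer simple knots in L-spaces minimize the rational slice genus in their homology classes, which answers a question of Hedden and Raoux. For rational slice surfaces we give a stronger bound, which uses the whole module $HF^-(Y)$. Finally, we show that the minimal rational slice genus of a homology class can be strictly smaller than its minimal rational genus.
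\end{abstract}

\section{Introduction}

Genus bounds are among the main applications of Heegaard Floer homology \cite{OSzAnn1}, and it is often useful to know whether a bound for surfaces in a $3$--manifold $Y$ survives when the surfaces may move in a $4$--manifold. For integral homology classes and the product $Y\times[0,1]$ the answer is as good as possible: by a theorem of Gabai \cite{Gabai}, no surface there is simpler than the Thurston norm allows. In this paper, we will study the same problem for torsion classes.

Suppose that $K$ is an oriented knot in a rational homology $3$--sphere $Y$. A {\it rational Seifert surface} of degree $p$ is a connected oriented surface $F$, properly embedded in the exterior of $K$, whose boundary is a union of coherently oriented parallel curves winding $p>0$ times along $K$ in total. The {\it rational genus} \cite{CG} and Turaev's function \cite{TuFunc} on $H_1(Y)$ are
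$$||K||=\min_F\frac{\max\{0,-\chi(F)\}}{2p},\qquad \Theta(a)=\min_{[K]=a}2||K||.$$
In terms of the correction terms of Ozsv\'ath and Szab\'o \cite{OSzAbGr}, let
$$D(Y,a)=\max_{\s\in\spin(Y)}\big\{d(Y,\s+\PD(a))-d(Y,\s)\big\}.$$
Ni and Wu \cite[Theorem~1.1]{NW} proved that every rational Seifert surface for $K$ satisfies
\begin{equation}\label{eq:NW}
1+\frac{-\chi(F)}p\ge D(Y,[K]).
\end{equation}

Hedden and Raoux \cite{HR} introduced a four-dimensional version of these notions. A {\it rational slice surface} of degree $p$ for $K$ is a compact oriented surface $F$ without closed components, properly embedded in $Y\times[0,1]$, whose boundary is a closed $p$--strand braid in a tubular neighborhood of $K$ in $Y\times\{1\}$. Taking infima over such surfaces in the formulas above defines the {\it rational slice genus} $||K||_4$ and a function $\Theta_4\le\Theta$. We call $F$ {\it Seifert framed} if its boundary is that of a rational Seifert surface.

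Two extensions of (\ref{eq:NW}) to dimension four are known. Levine, Ruberman and Strle \cite{LRS} proved it for closed non-orientable surfaces in homology cobordisms, which corresponds to $p=2$. Wu and Yang \cite{WY} proved it for Seifert framed slice surfaces; see also \cite{PWY}. For arbitrary braids, Hedden and Raoux \cite{HR} gave a bound in terms of the $\tau$ invariants of $K$, but these depend on the knot and not only on its homology class.

Our first theorem treats all of these surfaces at once. Suppose that $K$ is an oriented circle in the interior of a $4$--manifold $W$, with tubular neighborhood $\nu(K)\cong S^1\times B^3$. A {\it folded surface} of degree $p$ along $K$ is a compact oriented surface $F$ without closed components, properly embedded in $W\setminus\mathring\nu(K)$, such that $\partial F\subset S^1\times S^2$ and the projection $\partial F\to S^1$ is an orientation preserving $p$--fold covering. One should think of $p$ sheets which meet along $K$ and braid around it in an arbitrary way.

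\begin{thm}\label{thm:Folded}
Suppose that $W$ is a smooth homology cobordism from a rational homology $3$--sphere $Y$ to $Y'$, and $F$ is a folded surface of degree $p$ along a circle $K\subset W$. Let $a=[K]\in H_1(W)\cong H_1(Y)$. Then
$$1+\frac{-\chi(F)}p\ge D(Y,a).$$
In particular, $1+\Theta_4(a)\ge D(Y,a)$.
\end{thm}

Recall that $Y$ is an {\it L-space} if $\widehat{HF}(Y)$ has rank $|H_1(Y)|$, and that $K$ is {\it Floer simple} if $\widehat{HFK}(Y,K)$ and $\widehat{HF}(Y)$ have the same rank. The next statement answers \cite[Question~5]{HR} for knots in L-spaces. It applies to every homology class in a lens space.

\begin{cor}\label{cor:Simple}
Suppose that $K$ is a Floer simple knot in an L-space. Then $||K||\le||K_1||_4$ for every knot $K_1$ homologous to $K$. Hence $\Theta_4([K])=\Theta([K])=2||K||$.
\end{cor}

The right hand side of (\ref{eq:NW}) ignores the reduced Floer homology of $Y$, and it is not always sharp. Our second theorem takes this part into account. Suppose that $F$ is a rational slice surface of degree $p$ for $K$. Choose a framing of $K$, let $N\in\mathbb Q$ be its self-linking number, and use it to write $\partial F$ as the closure of a braid $\beta$ with writhe $\mathrm{wr}(\beta)$. Set
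\begin{equation}\label{eq:theta}
w(F)=\mathrm{wr}(\beta)+p(p-1)N,\qquad \theta_{\pm}(F)=1-\frac{\chi(F)\pm w(F)}p.
\end{equation}
These numbers do not depend on the framing. The average of $\theta_+(F)$ and $\theta_-(F)$ is the left hand side of (\ref{eq:NW}). If $F$ is Seifert framed, for instance if it is a rational Seifert surface pushed into $Y\times[0,1]$, then $w(F)=0$.

\begin{thm}\label{thm:Module}
Suppose that $K$ is a knot in a rational homology $3$--sphere $Y$, and $F$ is a rational slice surface for $K$. Let $\s\in\spin(Y)$, and let $\s'$ be either of $\s\pm\PD[K]$. Then there are rational numbers $\delta_+\le\theta_+(F)$ and $\delta_-\le\theta_-(F)$, whose sum is a nonnegative even integer, and $\F[U]$--module homomorphisms
$$HF^-(Y,\s)\xrightarrow{\ f\ }HF^-(Y,\s')\xrightarrow{\ f'\ }HF^-(Y,\s)$$
of degrees $-\delta_+$ and $-\delta_-$, such that $f'\circ f=U^{(\delta_++\delta_-)/2}$.
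\end{thm}

Here $\F=\mathbb Z/2\mathbb Z$. Since $f$ and $f'$ take non-torsion elements to non-torsion elements, we have
\begin{equation}\label{eq:towers}
\delta_\pm\in\pm\big(d(Y,\s)-d(Y,\s')\big)+2\mathbb Z_{\ge0}.
\end{equation}
This recovers (\ref{eq:NW}). The torsion elements give further constraints, which again depend only on $Y$ and $[K]$. They strengthen (\ref{eq:NW}) already for surfaces in $Y$, and they are sharp in the following cases.

\begin{prop}\label{prop:Small}
Suppose that $K\subset Y$ satisfies $0<||K||<\frac12$, and that $K$ is either rationally fibered or the dual knot of a positive integral surgery on a knot in $S^3$. If $F$ is a rational slice surface for any knot homologous to $K$, then
$$\max\{\theta_+(F),\theta_-(F)\}\ge1+2||K||.$$
In particular $\Theta([K])=2||K||$, and Seifert framed slice surfaces cannot do better.
\end{prop}

For dual knots, the equality $\Theta([K])=2||K||$ is \cite[Proposition~1.5]{NW}; earlier results of this kind are in \cite{TuFunc,RasBerge}. For the dual knot of $n$--surgery on a nontrivial slice knot we have $D(Y,[K])=1-\frac1n$, so the correction terms say nothing about $\Theta$ in that case.

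In view of Gabai's theorem and Corollary~\ref{cor:Simple}, the statement one would most like to have is that $\Theta_4=\Theta$ for every $Y$. It is false.

\begin{thm}\label{thm:Gap}
Suppose that $q\ge2$ and $m>2q$ are coprime integers. Then there is a Seifert fibered rational homology $3$--sphere $Y$ and a class $a\in H_1(Y)$ with
$$\Theta(a)=\frac1q,\qquad \Theta_4(a)\le\frac1q\Big(1-\frac1{4m}\Big).$$
\end{thm}

Thus Theorem~\ref{thm:Folded} bounds a smaller function than (\ref{eq:NW}) does, even when $W$ is a product. The same examples show that $\theta_+$ and $\theta_-$ cannot be replaced by their average in Theorem~\ref{thm:Module}.

\begin{rem}
The surfaces which prove Theorem~\ref{thm:Gap} are not Seifert framed, and they have large degree. We do not know whether $\Theta$ can be beaten by Seifert framed slice surfaces, or by non-orientable surfaces in $Y\times[0,1]$. Nor do we determine $\Theta_4(a)$ in these examples.
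\end{rem}

The paper is arranged as follows. Section~\ref{sect:prelim} collects what we need from Heegaard Floer theory. In Section~\ref{sect:Braid} we replace an arbitrary braid by a standard one. Theorem~\ref{thm:Folded} is proved in Section~\ref{sect:Folded}, and Theorem~\ref{thm:Module} in Section~\ref{sect:Module}. Section~\ref{sect:Appl} contains the proofs of the other three statements.

\section{Preliminaries}\label{sect:prelim}

\subsection{Correction terms and cobordism maps}

All manifolds are smooth and oriented, and Floer homology has coefficients in $\F$. If $Y$ is a rational homology sphere, then $HF^-(Y,\s)$ is a finitely generated $\mathbb Q$--graded $\F[U]$--module of rank one, and $U$ has degree $-2$. We normalize the grading so that $d(Y,\s)$ is the largest grading of a non-torsion element. The correction terms are invariant under homology cobordism and under conjugation of $\s$, and they change sign with the orientation of $Y$ \cite{OSzAbGr}. Replacing $\s$ by the conjugate of $\s+\PD(a)$ changes the sign of $d(Y,\s+\PD(a))-d(Y,\s)$, so
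\begin{equation}\label{eq:DSymm}
D(Y,a)=D(Y,-a)=D(-Y,a)=\max_{\s}\big|d(Y,\s+\PD(a))-d(Y,\s)\big|.
\end{equation}

A Spin$^c$ cobordism $(Z,\ft)$ induces $U$--equivariant maps $\Phi_{Z,\ft}$ on $HF^-$ and $HF^+$ \cite{OSz4Manifold,ZemGraph}. If $\ft$ is torsion on $\partial Z$, their degree is
\begin{equation}\label{eq:degree}
\frac{c_1(\ft)^2-2\chi(Z)-3\sigma(Z)}4.
\end{equation}
Suppose that $Z=Z_1\cup Z_2$ and that $\ft$ is determined by its restrictions to $Z_1$ and $Z_2$. Then $\Phi_{Z,\ft}=\Phi_{Z_2,\ft}\circ\Phi_{Z_1,\ft}$. The hypothesis holds if $H^1(Z_1)\to H^1(Z_1\cap Z_2)$ is onto, as it will be in every decomposition below. Finally, the map on $HF^-$ induced by $Z\co Y_0\to Y_1$ is dual to the map on $HF^+$ induced by $Z$ viewed as a cobordism from $-Y_1$ to $-Y_0$. These facts are in \cite[Sections~3 and~7]{OSz4Manifold}.

If $X$ is a cobordism from $Y_0$ to $Y_1$, then $\overline X$ denotes $X$ with the opposite orientation, viewed as a cobordism from $Y_1$ to $Y_0$. One-sided inverses of cobordism maps are always understood to be homogeneous and $U$--equivariant.

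\subsection{Embedded surfaces}

The first lemma is a relative form of the argument which Ozsv\'ath and Szab\'o used to reprove the Thom conjecture \cite[Section~9]{OSzAbGr}.

\begin{lem}\label{lem:Thom}
Suppose that $(Z,\ft)$ is a Spin$^c$ cobordism between rational homology spheres $Y$ and $Y'$, with $b_1(Z)=0$ and $b_2^+(Z)=b_2^-(Z)=1$. Suppose that $\Sigma\subset Z$ is a closed connected oriented surface of genus $g$, with $[\Sigma]^2=n>0$ and
$$0\le\langle c_1(\ft),[\Sigma]\rangle\le n-2g.$$
Then $4d(Y',\ft)-4d(Y,\ft)\ge c_1(\ft)^2$.
\end{lem}
\begin{proof}
After adding trivial handles to $\Sigma$ we may assume $\langle c_1(\ft),[\Sigma]\rangle=n-2g\ge0$. Let $Q=\partial\nu(\Sigma)$. By \cite[Lemma~9.17]{OSzAbGr}, $-Q$ has standard $HF^\infty$, and its bottom correction term satisfies
$$4d_{\mathrm{bot}}(-Q,\ft)=1-\frac{4g^2}n-n.$$
Remove from $Z$ a neighborhood of $\Sigma$ and of two arcs joining the boundary components. The result $Z^\circ$ is negative semidefinite, with $b_1=0$, $b_2^-=1$ and boundary $(-Y)\#Y'\#(-Q)$. By \cite[Theorem~9.15]{OSzAbGr},
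$$c_1(\ft|_{Z^\circ})^2+b_2^-(Z^\circ)\le4d_{\mathrm{bot}}(\partial Z^\circ,\ft)+2b_1(\partial Z^\circ).$$
Since $d_{\mathrm{bot}}$ is additive \cite[Section~3]{LRS}, this reads
$$c_1(\ft)^2-\frac{(n-2g)^2}n+1\le4d(Y',\ft)-4d(Y,\ft)+1-\frac{4g^2}n-n+4g,$$
which is our claim.
\end{proof}

The second lemma is the standard relation for spheres of negative square.

\begin{lem}\label{lem:Sphere}
Suppose that $(Z,\ft)$ is a Spin$^c$ cobordism between rational homology spheres, and $R\subset Z$ is a sphere with $[R]^2=-n<0$ and $\langle c_1(\ft),[R]\rangle=n-2k$, where $0\le k\le n$.

\noindent(a) If $Z$ consists of one $2$--handle attached along an unknot in a ball, and $R$ is the corresponding sphere, then $\Phi_{Z,\ft}$ is an isomorphism.

\noindent(b) In general, $\Phi_{Z,\ft+\PD[R]}=U^k\Phi_{Z,\ft}$.
\end{lem}
\begin{proof}
Suppose first that $Z$ is as in (a). Under the K\"unneth formula, each cobordism map is the identity tensored with the corresponding map from $S^3$ to the lens space $L=\partial\nu(R)$. The latter is an isomorphism on $HF^\infty$, so it is determined by its degree. Now $4d(L,\ft)=1-(n-2k)^2/n$, so (\ref{eq:degree}) gives (a). The first Chern class of $\ft+\PD[R]$ evaluates to $-n-2k$ on $R$, which lowers the degree by $2k$. This gives (b) for such a $Z$. In general, a neighborhood of the union of $R$, the incoming boundary and an arc joining them is a cobordism as in (a). The two Spin$^c$ structures agree outside it, so (b) follows from the composition law.
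\end{proof}

\subsection{Knot Floer homology}\label{subsect:HFK}

We will use the following case of the large surgery formula; see \cite[Section~4]{OSzKnot} and \cite{OSzIntSurg}.

\begin{thm}[Ozsv\'ath--Szab\'o]\label{thm:Large}
Suppose that $J$ is a null-homologous knot in a closed $3$--manifold $Y$, with a Seifert surface of genus $g$. Let $X$ be the trace of $n$--surgery on $J$, where $n>0$ and $n\ge2g$, and let $\Sigma\subset X$ be the capped off Seifert surface. Suppose that $\ft\in\spin(X)$ is torsion on $Y$, and $|\langle c_1(\ft),[\Sigma]\rangle|=n-2i$ with $0\le i\le n/2$. If $i\ge g$, then $\Phi_{\overline X,\ft}$ is an isomorphism. If $i=g-1$ and $Y=S^3$, then it fits in an exact triangle whose third term is $\widehat{HFK}(J,g)$.
\end{thm}

Now suppose that $K$ is a knot in a rational homology sphere $Y$. The complex $C=CFK^\infty(Y,K,\s)$ is generated by triples $[\mathbf x,i,j]$, where $i\in\mathbb Z$ and $j-i$ is the Alexander grading $A(\mathbf x)\in\mathbb Q$. We normalize $A$ to be symmetric. For fixed $\s$, the values of $A$ lie in a single coset of $\mathbb Z$. We need the following facts, for which we refer to \cite[Sections~2--4]{NW} and \cite[Section~2]{HL}.

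\begin{itemize}
\item Up to filtered homotopy equivalence, we may let $\mathbf x$ run over a basis of $\widehat{HFK}(Y,K,\s)$.
\item The homology of $C\{i\le0\}$ is $HF^-(Y,\s)$. For $r$ in the above coset, the homology of $C\{j\le r\}$ is $HF^-(Y,\s')$ with its grading raised by $2r$. Here $\s'=\s\pm\PD[K]$, with a sign depending on conventions.
\item If $||K||>0$, the largest Alexander grading in $\widehat{HFK}(Y,K)$ is $||K||+\frac12$ \cite{NiLinkNorm}. If $K$ is {\it rationally fibered}, meaning that its exterior fibers over the circle, then the group in this grading is $\F$.
\end{itemize}

\section{Surfaces bounded by closed braids}\label{sect:Braid}

Suppose that $V$ is a compact $4$--manifold and $K_0\subset\partial V$ is an oriented knot. Suppose that $F\subset V$ is a properly embedded oriented surface without closed components, whose boundary is a closed $p$--strand braid in a tubular neighborhood of $K_0$.

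Choose a framing $\lambda$ of $K_0$. It identifies $\partial F$ with the closure of a braid $\beta$. Attach a $2$--handle to $V$ along $(K_0,\lambda)$ and cap off $F$ by a $2$--chain in this handle. We write the resulting rational homology class as $p\kappa$, and we set $N=\kappa^2$. When $V=Y\times[0,1]$, this is the self-linking number of $\lambda$. We define $w(F)$ and $\theta_\pm(F)$ by (\ref{eq:theta}).

Adding a meridian to $\lambda$ increases $N$ by one and replaces $\beta$ by $\beta\Delta^{-2}$, where $\Delta^2$ is the full twist. Since $\mathrm{wr}(\Delta^2)=p(p-1)$, the number $w(F)$ does not depend on $\lambda$. Reversing the orientation of $V$ changes the sign of $w(F)$, so it interchanges $\theta_+(F)$ and $\theta_-(F)$. If $F$ is a Seifert framed slice surface, then $\partial F$ is the $(p,-pN)$ cable link. Its braid has writhe $-p(p-1)N$, so $w(F)=0$.

Comparing a braided satellite with highly twisted cables is also the strategy of \cite{HR}. For our purposes the point is that $\theta_+$ does not change in the process.

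\begin{lem}\label{lem:Twist}
Let $\beta'$ be either the trivial braid or $(\sigma_1\cdots\sigma_{p-1})^{-1}$. For every framing with $N$ sufficiently large, the closure of $\beta'$ with respect to this framing bounds a connected surface $F'\subset V$. It determines the same class $\kappa$ as $F$, and its genus $g$ satisfies
\begin{equation}\label{eq:genus}
2g=p\,\theta_+(F)+p(p-1)N-2p+2.
\end{equation}
\end{lem}
\begin{proof}
We have $\beta=\beta_0\Delta^{-2k}$, where $\beta_0$ is fixed and $k$ grows with $N$. The element $\Delta^2$ is central, and each $\Delta^2\sigma_i^{-1}$ is a positive braid. So for large $k$ we can write $\beta^{-1}\beta'$ as a positive word in which every generator $\sigma_i$ occurs. In a collar of $\partial V$, attach to $F$ one half-twisted band for each letter of this word. The resulting surface $F'$ has the required boundary and class. It is connected, because the bands join all the strands and every component of $F$ has boundary.

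Each band lowers $\chi$ by one and raises $w$ by one. Hence
$$\chi(F')+w(F')=\chi(F)+w(F)=p-p\,\theta_+(F).$$
If $\beta'$ is trivial, then $\chi(F')=2-2g-p$ and $w(F')=p(p-1)N$. In the other case, $\chi(F')=1-2g$ and $w(F')=p(p-1)N-(p-1)$. Both cases give (\ref{eq:genus}).
\end{proof}

\section{A lower bound for folded surfaces}\label{sect:Folded}

In this section, we prove Theorem~\ref{thm:Folded}. As in \cite{LRS}, we use a Spin$^c$ structure which does not extend over $W$, and which therefore may have different restrictions to the two ends. We avoid computing the Floer homology of the boundary of a neighborhood of the folded surface by doing surgery on $K$.

Let $V=W\setminus\mathring\nu(K)$. After a small isotopy, $\partial F$ misses $S^1\times\{\infty\}\subset S^1\times S^2$. Then $\partial F$ is a closed braid in a tubular neighborhood of $K_0=S^1\times\{0\}$, and Section~\ref{sect:Braid} defines numbers $\theta_\pm(F)$. We will prove that
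\begin{equation}\label{eq:Refined}
\theta_+(F)\ge D(Y,a).
\end{equation}

\subsection{Surgery on the singular circle}

Choose a framing of $K_0$ with $N$ large. Attaching a $2$--handle along $K_0$ turns the boundary component $S^1\times S^2$ into $S^3$, which we fill with a ball. We get a cobordism $Z$ from $Y$ to $Y'$, obtained from $W$ by surgery on $K$. Thus $b_1(Z)=0$ and $b_2(Z)=2$. Let $S=\{\mathrm{pt}\}\times S^2$, oriented so that
$$[S]^2=0,\qquad [S]\cdot\kappa=1,\qquad \kappa^2=N.$$
The classes $[S]$ and $\kappa$ form a basis of $H_2(Z;\mathbb Q)$, and $b_2^+(Z)=b_2^-(Z)=1$.

Apply Lemma~\ref{lem:Twist} with the trivial braid, and cap off $F'$ with $p$ parallel copies of the core of the $2$--handle. This gives a closed connected surface $\Sigma\subset Z$ of genus $g$ in the class $p\kappa$. Its self-intersection is $n=p^2N$, and (\ref{eq:genus}) gives
\begin{equation}\label{eq:n-2g}
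n-2g=p\big(N-\theta_+(F)\big)+2p-2.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:Folded}}

We use $W$ to identify $H_1(Y)$ with $H_1(Y')$ and $\spin(Y)$ with $\spin(Y')$. The circle $K$ is homologous in $W$ to a curve in $Y'$ representing $a$. By general position, there is a $2$--chain in $V$ from $K_0$ to this curve. Its Poincar\'e dual, with the appropriate sign, is a class $\ell\in H^2(V)$ with
$$\langle\ell,[S]\rangle=1,\qquad \ell|_Y=0,\qquad \ell|_{Y'}=\epsilon\,\PD(a),$$
where $\epsilon=\pm1$.

Given $\s\in\spin(Y)$, extend it over $W$, restrict it to $V$ and add $\ell$. Since $H^3(Z,V)=0$, the result extends to some $\ft\in\spin(Z)$, and
$$\ft|_Y=\s,\qquad \ft|_{Y'}=\s+\epsilon\,\PD(a),\qquad \langle c_1(\ft),[S]\rangle=2.$$
Adding $\PD[S]$ to $\ft$ preserves these three properties, and it increases the number $u=\langle c_1(\ft),[\Sigma]\rangle$ by $2p$. As $u\equiv n\pmod2$, we can arrange that
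$$n-2g-2p+2\le u\le n-2g.$$
By (\ref{eq:n-2g}), the lower bound is $p(N-\theta_+(F))$, which is positive for large $N$. The class $c_1(\ft)$ evaluates to $2$ on $[S]$ and to $u/p$ on $\kappa$, so
$$c_1(\ft)^2=4\Big(\frac up-N\Big)\ge-4\,\theta_+(F).$$
Lemma~\ref{lem:Thom} now gives
$$d(Y,\s)-d(Y,\s+\epsilon\,\PD(a))\le\theta_+(F).$$
Since $\s$ is arbitrary, (\ref{eq:Refined}) follows.

Reversing the orientation of $W$ and using (\ref{eq:DSymm}), we also get $\theta_-(F)\ge D(Y,a)$. The average of the two inequalities is the inequality in Theorem~\ref{thm:Folded}. Finally, a rational slice surface for a knot $K\subset Y$ is a folded surface along $K\times\{1\}$ in $Y\times[0,2]$. Hence $1+\Theta_4(a)\ge D(Y,a)$.\qed

\section{A lower bound from $HF^-$}\label{sect:Module}

In this section, we prove Theorem~\ref{thm:Module}. We first show that a rational slice surface provides one-sided inverses for certain surgery cobordism maps. Then we compare positive and negative surgeries using Lemma~\ref{lem:Sphere}.

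\subsection{Null-homologous knots}

The following lemma refines Rasmussen's slice genus bound \cite{RasGT}. Statements of this kind also follow from Zemke's link cobordism maps \cite{ZemGr}. We include a direct proof.

\begin{lem}\label{lem:Null}
Suppose that $J$ is a knot in a rational homology sphere $Y$, and $J\times\{1\}$ bounds a connected oriented surface $G\subset Y\times[0,1]$ of genus $g$. Let $X$ be the trace of $n$--surgery on $J$, and let $\widehat G\subset X$ be the capped off surface. If $\ft\in\spin(X)$ satisfies
$$0<|\langle c_1(\ft),[\widehat G]\rangle|\le n-2g,$$
then $\Phi_{\overline X,\ft}$ has a right inverse, both on $HF^-$ and on $HF^+$.
\end{lem}
\begin{proof}
The double $X\cup\overline X$ is obtained from $Y\times[0,2]$ by surgery on $J\times\{1\}$. The two cocores form a sphere $S$ of square zero, which meets $\widehat G$ once. Give the double the Spin$^c$ structure which restricts to $\ft$ on each half. Its first Chern class vanishes on $S$, so outside a neighborhood of $S$ it agrees with the product Spin$^c$ structure $\ft|_Y$ on $Y\times[0,2]$. All maps below use restrictions of these Spin$^c$ structures.

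Let $Q=\partial\nu(\widehat G)$. Remove from $X$ a neighborhood of $\widehat G$ and of an arc joining $\widehat G$ to $Y\times\{0\}$. This leaves a cobordism $E$ from $Y\#Q$ to $Y_n(J)$. We decompose
$$E\cup\overline X=E_1\cup E_2,$$
where $E_1$ consists of a collar of $Y\#Q$ and a neighborhood of the disk $S\setminus\mathring\nu(\widehat G)$.

The cobordism $E_1$ is a $2$--handle attached along a fiber of $Q$, framed by the nearby fibers. It ends at $Y\#(\#^{2g}S^1\times S^2)$. The dual knot is the Borromean knot, whose exterior in $\#^{2g}S^1\times S^2$ is $G\times S^1$, and $E_1$ is the reversed trace of $n$--surgery on this knot. Its capped off genus $g$ Seifert surface represents $[\widehat G]-n[S]$, on which the first Chern class has the same value as on $[\widehat G]$. By Theorem~\ref{thm:Large}, $\Phi_{E_1}$ is an isomorphism.

The cobordism $E_2$ is the complement in $Y\times[0,2]$ of a regular neighborhood $E_0$ of the union of $Y\times\{0\}$, the arc and $G$. Since $G$ retracts to a graph, $E_0$ is a cobordism consisting of $2g$ one-handles. As $E_0\cup E_2$ is a product, $\Phi_{E_2}\circ\Phi_{E_0}=\mathrm{id}$. Therefore
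$$\Phi_{\overline X,\ft}\circ\big(\Phi_E\circ\Phi_{E_1}^{-1}\circ\Phi_{E_0}\big)=\Phi_{E_2}\circ\Phi_{E_0}=\mathrm{id}.\qedhere$$
\end{proof}

\subsection{Passing from a cable to its companion}

Suppose that $F$ is a rational slice surface of degree $p$ for $K\subset Y$. Let $X_N$ be the trace of surgery on $K$ along the framing with self-linking number $N$, and let $\kappa\in H_2(X_N;\mathbb Q)$ be as in Section~\ref{sect:Braid}. The next proof uses the reducible surgery on a cable, as does Wu's cabling formula for $\nu^+$ \cite{WuCable}.

\begin{prop}\label{prop:Inverse}
Suppose that $N$ is sufficiently large, and $\ft\in\spin(X_N)$ satisfies
$$1<|\langle c_1(\ft),\kappa\rangle|<N+2-\theta_+(F).$$
Then $\Phi_{\overline X_N,\ft}$ has a right inverse, both on $HF^-$ and on $HF^+$.
\end{prop}
\begin{proof}
Let $\lambda$ be the framing and $\mu$ the meridian of $K$. Let $J\subset\partial\nu(K)$ be the cable in the class $p\lambda-\mu$. It is the closure of $(\sigma_1\cdots\sigma_{p-1})^{-1}$, so by Lemma~\ref{lem:Twist} it bounds a connected surface $G\subset Y\times[0,1]$ whose genus $g$ is given by (\ref{eq:genus}). The framing of $J$ given by the torus $\partial\nu(K)$ is $n=p^2N-p$. Hence
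\begin{equation}\label{eq:cable}
n-2g+2=p\big(N+1-\theta_+(F)\big).
\end{equation}

Let $X$ be the trace of $n$--surgery on $J$, and let $X'$ be obtained from $Y\times[0,1]$ by attaching both $2$--handles, along $K$ and along $J$. Attaching them in the two possible orders gives
\begin{equation}\label{eq:orders}
X'=X_N\cup H_J=X\cup H_K.
\end{equation}
By \cite{Gordon}, $Y_n(J)$ is the connected sum of the Dehn fillings of $Y\setminus\mathring\nu(K)$ and of $\nu(K)$ along the slope $J$. The second summand is a lens space of order $p$, in which $K$ is the core of a Heegaard solid torus. Since $\lambda$ meets $J$ once, $\lambda$--surgery on $K$ turns this summand into $S^3$, and the dual knot is an unknot. So $\overline H_K$ consists of a $2$--handle attached along an unknot in a ball. The corresponding sphere $R$ has square $\pm p$, and it is disjoint from $\widehat G$. In $X'$ we have
$$\kappa^2=N,\qquad \kappa\cdot[\widehat G]=pN-1,\qquad [\widehat G]^2=p^2N-p.$$
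Thus the orthogonal complement of $[\widehat G]$ is spanned by $p\kappa-[\widehat G]$, which has square $p$. We orient $R$ so that $[R]=p\kappa-[\widehat G]$. Its square in $\overline H_K$ is $-p$.

Let $x=\langle c_1(\ft),\kappa\rangle$, and extend $\ft$ over $X'$. Adding the dual of the cocore of $H_J$ changes $\langle c_1(\ft),[R]\rangle$ by $\pm2$ and does not affect $\ft|_{X_N}$. So we may assume that $\langle c_1(\ft),[R]\rangle=\pm p$, with the same sign as $x$. Then $\Phi_{\overline H_K,\ft}$ is an isomorphism by Lemma~\ref{lem:Sphere}(a). Moreover,
$$|\langle c_1(\ft),[\widehat G]\rangle|=p(|x|-1).$$
By the hypothesis and (\ref{eq:cable}), this number is positive and less than $n-2g+2$. It is congruent to $n$ modulo $2$, so it is at most $n-2g$. By Lemma~\ref{lem:Null}, $\Phi_{\overline X,\ft}$ has a right inverse. Now (\ref{eq:orders}) gives
$$\Phi_{\overline X_N,\ft}\circ\Phi_{\overline H_J,\ft}=\Phi_{\overline X,\ft}\circ\Phi_{\overline H_K,\ft}.$$
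The right hand side has a right inverse, hence so does $\Phi_{\overline X_N,\ft}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Module}}

Choose two framings of $K$, with self-linking numbers $N$ and $-N'$, where $N$ and $N'$ are large. Let
$$Z=\overline X_N\cup_YX_{-N'}.$$
Let $\kappa_1$ and $\kappa_2$ be the classes $\kappa$ of the two halves. They are orthogonal, and their squares in $Z$ are $-N$ and $-N'$. The cores of the two handles meet $Y$ along $K$ and form a sphere $R$, with $[R]=\kappa_2-\kappa_1$ and $[R]^2=-(N+N')$.

Extend $\s$ to $\ft\in\spin(Z)$, and define $\delta_\pm$ by
$$\langle c_1(\ft),\kappa_1\rangle=\delta_+-N,\qquad \langle c_1(\ft),\kappa_2\rangle=N'-\delta_-.$$
By adding duals of the cocores we can change $\delta_+$ and $\delta_-$ independently by arbitrary even integers. We arrange that
$$\theta_\pm(F)-2<\delta_\pm\le\theta_\pm(F).$$
Then $\langle c_1(\ft),[R]\rangle=N+N'-2k$, where $k=(\delta_++\delta_-)/2$. In particular $k$ is an integer.

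Let $\ft'=\ft+\PD[R]$. It agrees with $\ft$ on $\partial Z$, and its restriction to $Y$ is $\s\pm\PD[K]$. Reversing the orientations of $K$ and $F$ changes this sign and preserves $\theta_\pm(F)$, so we may assume $\ft'|_Y=\s'$. Consider the following maps on $HF^-$:
$$v=\Phi_{\overline X_N,\ft},\qquad h=\Phi_{\overline X_N,\ft'},\qquad v'=\Phi_{X_{-N'},\ft},\qquad h'=\Phi_{X_{-N'},\ft'}.$$
The maps $v$ and $h$ have the same domain, and they take values in $HF^-(Y,\s)$ and $HF^-(Y,\s')$. The maps $v'$ and $h'$ are defined on these two modules, and they have the same target. The class $c_1(\ft')$ evaluates to $N+\delta_+$ on $\kappa_1$ and to $-N'-\delta_-$ on $\kappa_2$. So (\ref{eq:degree}) gives
$$\deg h-\deg v=\frac{(N-\delta_+)^2-(N+\delta_+)^2}{4N}=-\delta_+,$$
and in the same way $\deg h'-\deg v'=-\delta_-$.

By Proposition~\ref{prop:Inverse}, $v$ has a right inverse $\rho$. Next we apply Proposition~\ref{prop:Inverse} to the same surface $F$ in $(-Y)\times[0,1]$. There the second framing has self-linking number $N'$, and $\theta_+$ is replaced by $\theta_-$. We find that $(X_{-N'},\ft)$, viewed as a cobordism ending at $-Y$, induces a map on $HF^+$ with a right inverse. By duality, $v'$ has a left inverse $\rho'$. Define
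$$f=h\circ\rho,\qquad f'=\rho'\circ h'.$$
These maps have degrees $-\delta_+$ and $-\delta_-$.

If $k\ge0$, then Lemma~\ref{lem:Sphere}(b) gives $h'h=U^kv'v$. Hence
$$f'\circ f=U^k\rho'v'v\rho=U^k.$$
If $k<0$, we apply Lemma~\ref{lem:Sphere}(b) to $\ft'$ and the sphere $R$ with the opposite orientation. It gives $v'v=U^{-k}h'h$, so $U^{-k}f'f$ is the identity of $HF^-(Y,\s)$. This is impossible, because $U$ is not surjective. So $k\ge0$, and the proof is complete.\qed

\section{Applications}\label{sect:Appl}

\subsection{Floer simple knots in L-spaces}

\begin{proof}[Proof of Corollary~\ref{cor:Simple}]
We may assume $||K||>0$. Then \cite[Proposition~5.1]{NW} says that $1+2||K||=D(Y,[K])$. By Theorem~\ref{thm:Folded}, this is at most $1+2||K_1||_4$.
\end{proof}

\subsection{Knots with small rational genus}

\begin{lem}\label{lem:Iso}
Suppose that $a\in H_1(Y)$ and $\s'=\s\pm\PD(a)$, and that $d(Y,\s)-d(Y,\s')\equiv t\pmod 2$ with $1<t<2$. Suppose that some knot in the class $a$ has a rational slice surface $F$ with $\theta_+(F)<t$ and $\theta_-(F)<t$. Then there is an $\F[U]$--module isomorphism $HF^-(Y,\s')\to HF^-(Y,\s)$ of degree $t-2$.
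\end{lem}
\begin{proof}
Apply Theorem~\ref{thm:Module}. By (\ref{eq:towers}), $\delta_\pm\equiv\pm t\pmod2$. Since $\delta_+<t$ and $\delta_-<t<4-t$, we have $\delta_+\le t-2$ and $\delta_-\le2-t$. As $\delta_++\delta_-\ge0$, both are equalities, and $f'f=\mathrm{id}$. So $f'$ is a surjection $HF^-(Y,\s')\to HF^-(Y,\s)$ of degree $t-2$. Exchanging $\s$ and $\s'$, the same argument gives an injection $HF^-(Y,\s')\to HF^-(Y,\s)$ of degree $t-2$. The modules are finite dimensional in each grading, so $f'$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Small}]
Let $t=1+2||K||$, and suppose that $\theta_+(F)<t$ and $\theta_-(F)<t$. In each case we will construct an $\F[U]$--module homomorphism
$$\phi\co HF^-(Y,\s')\to HF^-(Y,\s),\qquad \s'=\s\pm\PD[K],$$
of degree $t-2$ with finite dimensional kernel and cokernel. Its existence implies that $d(Y,\s)-d(Y,\s')\equiv t\pmod 2$. By Lemma~\ref{lem:Iso}, the two modules are then isomorphic by some map of the same degree as $\phi$.

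Suppose that $K$ is rationally fibered. We use the facts listed in Section~\ref{subsect:HFK}. Let $\s$ be the Spin$^c$ structure which carries the generator of $\widehat{HFK}(Y,K)$ in Alexander grading $t/2$. Since $t/2-2<-t/2$, the group $\widehat{HFK}(Y,K,\s)$ is supported in the gradings $t/2$ and $t/2-1$. In the model of $C$ generated by this group, $C\{j\le t/2-1\}$ is therefore a subcomplex of $C\{i\le0\}$, with quotient $\F$. The inclusion induces a map $\phi$ as above, with
$$\dim\ker\phi+\dim\mathrm{coker}\,\phi=1.$$
But in each grading $\phi$ is a map between vector spaces of the same finite dimension, so its kernel and cokernel have equal dimension. This is a contradiction.

Now suppose that $K$ is the dual knot of $n$--surgery on a knot $J\subset S^3$ of genus $g$. Then $t=1+\frac{2g-1}n$, so $g\ge1$ and $n\ge2g$. Let $v_g$ and $v_{g-1}$ be the maps of Theorem~\ref{thm:Large} for two Spin$^c$ structures on the trace which differ by the dual of the cocore. Their domains are $HF^-(Y,\s)$ and $HF^-(Y,\s')$, with $\s'=\s\pm\PD[K]$. The map $v_g$ is an isomorphism onto $HF^-(S^3)=\F[U]$. By (\ref{eq:degree}), $\phi=v_g^{-1}v_{g-1}$ has degree
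$$\frac{(n-2g)^2-(n-2g+2)^2}{4n}=t-2.$$
So $HF^-(Y,\s')$ is also free of rank one, and $\phi$ is a nonzero map with the same degree as an isomorphism. Hence $\phi$ is an isomorphism. This contradicts Theorem~\ref{thm:Large}, because $\widehat{HFK}(J,g)\ne0$ \cite{OSzGenus}.

The last assertion holds because $\theta_+(F)=\theta_-(F)=1-\chi(F)/p$ when $F$ is Seifert framed.
\end{proof}

\subsection{Classes with $\Theta_4<\Theta$}

Let $P$ be the double cover of a disk branched at four points, and let $\iota$ be the deck transformation. Thus $\chi(P)=-2$, and $\iota$ exchanges the two boundary circles $\partial_+P$ and $\partial_-P$. Write $S^1=\mathbb R/\mathbb Z$, and let
$$M=(P\times S^1)\big/\,(z,\varphi)\sim\big(\iota z,\varphi+\tfrac12\big).$$
This manifold is Seifert fibered over the disk. It also fibers over the circle with fiber $P$, and $b_1(M)=1$. We use coordinates $(s,\varphi)$ on $\partial M=\partial_+P\times S^1$. The boundary of a fiber $P$ consists of two curves in the class $(1,0)$.

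Let $Y$ be the Dehn filling of $M$ along a curve $\mu$ in the class $(m,q)$, and let $K$ be the core of the filling. Then $Y$ is a Seifert fibered rational homology sphere. The knot $K$ is rationally fibered, and $P$ is a rational Seifert surface of degree $2q$. A fiber has minimal genus, so $2||K||=1/q$. By Proposition~\ref{prop:Small},
\begin{equation}\label{eq:Theta}
\Theta([K])=\frac1q.
\end{equation}

To construct a better surface in $Y\times[0,1]$, we will let $4m$ sheets parallel to $P$ braid around each other. We arrange that one boundary component becomes a meridian of $K$, which can then be capped off with a disk.

Let $\mathcal A=S^1\times[0,1]$, and let $\tau(\varphi,r)=(\varphi+\frac12,r)$. Let $\mathcal C$ be the space of unordered configurations of $4m$ points in the interior of $\mathcal A$. Suppose that $\Psi\co P\to\mathcal C$ is a smooth map with $\Psi\circ\iota=\tau\circ\Psi$. Its graph is a surface in $P\times\mathcal A$ which covers $P$ with degree $4m$, and which is invariant under the free involution $(\iota,\tau)$. The quotient is an oriented surface
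$$F_\Psi\subset(P\times\mathcal A)/(\iota,\tau)=M\times[0,1],\qquad \chi(F_\Psi)=-4m.$$
Its boundary is the graph of the loop $\Psi|_{\partial_+P}$ in $\partial_+P\times\mathcal A=\partial M\times[0,1]$.

We call an element of $\pi_1(\mathcal C)$ {\it special} if it is freely homotopic to $\gamma\cdot(\tau\gamma)^{-1}$, where $\gamma$ is a loop based at a $\tau$--invariant configuration.

\begin{lem}\label{lem:Extend}
Suppose that $\omega_1$ and $\omega_2$ are special. Then every smooth loop freely homotopic to $\omega_1\omega_2$ equals $\Psi|_{\partial_+P}$ for some $\Psi$ as above.
\end{lem}
\begin{proof}
Cut the disk along an arc into two halves, each containing two branch points. The preimage of each half is an annulus $S^1\times[-1,1]$, on which $\iota(\vartheta,y)=(-\vartheta,-y)$. Let $\gamma\co[0,1]\to\mathcal C$ be the loop associated with $\omega_i$, taken to be constant near its ends. On the $i$th annulus, set
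$$\Psi(\vartheta,y)=\begin{cases}\gamma(2\vartheta),&0\le\vartheta\le\frac12,\\ \tau\gamma(-2\vartheta),&-\frac12\le\vartheta\le0.\end{cases}$$
This map is equivariant, and its restriction to $S^1\times\{1\}$ is freely homotopic to $\omega_i$. Since $\iota$ exchanges the two boundary circles, any homotopy of this restriction can be realized equivariantly in a collar. So we may assume that it is a based loop representing $\omega_i$, constant along the lift of the cutting arc. The two maps then glue to an equivariant map on $P$ whose restriction to $\partial_+P$ represents $\omega_1\omega_2$. A further homotopy in a collar completes the proof.
\end{proof}

Our base configuration consists of a row of $m$ equally spaced points at height $r=\frac14$, a second such row at height $\frac12$, and $2m$ points in a small disk $B$ centered at height $\frac34$. Let $\xi\in\pi_1(\mathcal C)$ be the loop which rotates the first row by $q/m$ and the second row by $-q/m$, both at constant speed, and which fixes the remaining points. The next lemma is an instance of the familiar fragmentation and displacement argument; compare \cite{BIP}.

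\begin{lem}\label{lem:Fragment}
There is a braid $\eta$ supported in $B$ such that $\xi\eta$ is a product of two special elements.
\end{lem}
\begin{proof}
By the Birman exact sequence, $\pi_1(\mathcal C)$ embeds in the mapping class group of the marked annulus relative to its boundary. We represent $\xi$ by a map $(\varphi,r)\mapsto(\varphi+e(r),r)$, where $e$ is supported in $(0,\frac58)$ and
$$e(\tfrac14)=\frac qm,\qquad e(\tfrac12)=-\frac qm,\qquad |e|\le\frac qm<\frac12.$$
Let $\mathcal A'=S^1\times[0,\frac58]$. Choose a vertical arc $\alpha$ across $\mathcal A'$ such that $\alpha$ and $\tau\alpha$ miss the marked points. The arcs $\alpha$ and $\xi(\alpha)$ have the same endpoints, and both lie in the disk $\mathcal A'\setminus\tau\alpha$. They have the same number of marked points on their left, since the first row contributes $q$ more points for $\xi(\alpha)$ and the second row $q$ fewer. Hence there is a diffeomorphism $\xi_1$, supported in this disk and preserving the set of marked points, which agrees with $\xi$ near $\alpha$. Then $\xi_2=\xi_1^{-1}\xi$ is supported in the disk $\mathcal A'\setminus\alpha$. We conclude that $\xi$ is the product of two braids $\xi_1$ and $\xi_2$, where $\xi_i$ is supported in a disk $B_i\subset\mathcal A'$ containing the $2m$ points of the two rows.

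The disks $B_i$ and $B$ are disjoint, and each contains $2m$ marked points. So there is an isotopy of $\mathcal A$ after which $\tau$ exchanges these two disks and preserves the set of marked points. This isotopy carries $\xi_i$ to a loop $\gamma$. Let $\eta_i$ be the braid supported in $B$ which it carries to $\tau\gamma$. Then $\xi_i\eta_i^{-1}$ is special. Braids with disjoint supports commute, so the product of these two special elements is $\xi\eta$, with $\eta$ supported in $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Gap}]
By Lemmas~\ref{lem:Extend} and \ref{lem:Fragment}, there is a surface $F_\Psi\subset M\times[0,1]$ whose boundary is the graph of the loop performing $\xi$ and $\eta$ simultaneously. This boundary has three parts:
\begin{itemize}
\item a curve $L_1\subset\partial M\times\{\frac14\}$ in the class $(m,q)$, that is, a meridian of $K$;
\item a curve $L_2\subset\partial M\times\{\frac12\}$ in the class $(m,-q)$;
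\item a closed braid $L_3\subset\partial_+P\times B$ with $2m$ strands.
\end{itemize}
By shrinking $\eta$ inside $B$, we may assume that $|d\varphi/ds|<q/m$ along $L_3$.

The function $qs-m\varphi\co\partial M\to S^1$ is constant on meridians, and it extends to a projection $\nu(K)\to K$. It is strictly increasing along $L_2$ and $L_3$, and it has degree $2qm$ on each of them. Cap off $L_1$ with a meridian disk in $\nu(K)\times\{\frac14\}$, and call the resulting surface $F$. Removing $\mathring\nu(K)\times(\frac38,1]$ from $Y\times[0,1]$ and smoothing corners gives $Y\times[0,1]$ again. Under this identification, the solid torus
$$\big(\partial\nu(K)\times[\tfrac38,1]\big)\cup\big(\nu(K)\times\{\tfrac38\}\big)$$
becomes a tubular neighborhood of $K$ in $Y\times\{1\}$. In it, $\partial F=L_2\cup L_3$ is a closed braid with $4qm$ strands.

The curve $L_1$ has infinite order in $H_1(M)$, so it is not the whole boundary of a component of $F_\Psi$. Hence $F$ has no closed components. It has no disk components either: a component of $F_\Psi$ with $k$ sheets has Euler characteristic $-k$, and the one containing $L_1$ has at least $m$ sheets. Thus $F$ is a rational slice surface for $K$, of degree $4qm$ and with $\chi(F)=1-4m$. It follows that
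$$\Theta_4([K])\le\frac{4m-1}{4qm}.$$
Together with (\ref{eq:Theta}), this proves the theorem for $a=[K]$.
\end{proof}

\begin{rem}
If Theorem~\ref{thm:Module} held with both $\theta_\pm(F)$ replaced by $1-\chi(F)/p$, then the proof of Proposition~\ref{prop:Small} would give $-\chi(F)/p\ge1/q$ for the surface just constructed. So the term $w(F)$ cannot be removed from Theorem~\ref{thm:Module}, although it cancels in Theorem~\ref{thm:Folded}.
\end{rem}

\end{document}
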